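\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[width=16cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
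\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Finite-strain poro-elasticity without viscosity:\\ existence and non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence theory for quasistatic finite-strain poro-elasticity of second-grade materials uses a viscous stress which is absent from the usual models. We determine when it can be omitted. If the Lagrangian mobility does not depend on the deformation gradient, global weak solutions exist for large data. For every smooth mobility that does depend on it, Darcy's law included, we construct a free energy and smooth data for which there is no weak solution on any time interval. The obstruction also occurs for a neo-Hookean solid without hyperstress, and energy-minimizing solutions fail to exist for an open set of data. Finally, an arbitrarily small vibration of the load restores global existence for all mobilities. In particular, solutions exist for generic H\"older continuous loads. The mobility may degenerate like any positive power of the concentration.
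\end{abstract}

\section{Introduction}

Fluid transport through a strongly deforming solid is commonly described by a diffusion equation, together with the requirement that the solid is in elastic equilibrium at every instant. This is the structure of Biot's finite-strain theory \cite{Biot} and of the standard models for polymeric gels \cite{HZZS,CA}. In a reference configuration $\Omega\subset\R^d$, the deformation $\chi$ and the concentration $c\ge0$ satisfy
\begin{subequations}\label{Sys}
\begin{align}
-\DIV\big(\pl_F\Phi(x,\nabla\chi,c)-\DIV\pl_G\scrH(\rmD^2\chi)\big)&=f(t),\label{Sys1}\\
\dot c-\DIV\big(\calM(\nabla\chi,c)\nabla\mu\big)&=0,\qquad \mu=\pl_c\Phi(x,\nabla\chi,c).
\end{align}
\end{subequations}
Here $\Phi$ is the free energy, $\scrH$ is the hyperstress potential customary in the mathematical literature, and $\calM$ is the mobility pulled back to $\Omega$. Because of the pull-back, even the isotropic Darcy law gives a mobility that depends on $\nabla\chi$.

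Van Oosterhout and Liero \cite{vOL} proved global existence, for degenerate mobilities, after adding a Kelvin--Voigt stress to \eqref{Sys1}. Van Oosterhout \cite{vO} then proved boundedness of the concentration and justified the linearization of that system. The related theories in \cite{MR,ES} also use viscosity, and \cite{Rou} uses inertia. These terms provide compactness of $\chi$ in time. When the elasticity is linear they are not needed, even for a strain-dependent permeability \cite{BGSW}, since then the fluid determines the deformation. At finite strain, equilibria are not unique. To our knowledge it has remained open whether viscosity is then only a convenience of the proof.

We show that it is more than that. Our main result, Theorem \ref{Th:Main}, says for smooth mobilities:
\begin{quote}
\emph{System \eqref{Sys} is solvable for all admissible free energies and all smooth data if and only if $\calM$ is independent of $\nabla\chi$.}
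\end{quote}
In the counterexamples the initial concentration is a positive constant, the initial deformation is an affine global minimizer, and the driving force is arbitrarily small. The solutions that we exclude may be unstable and may jump arbitrarily in time. Theorem \ref{Th:NH} exhibits the same obstruction for a polyconvex material with $\scrH=0$. Theorems \ref{Th:Open} and \ref{Th:Vib} concern solutions for which $\chi(t)$ minimizes the energy. These can fail to exist for all loads in a $W^{1,1}$-ball. On the other hand, they always exist after adding a fixed small vibration to the load, which can have any prescribed modulus of continuity worse than Lipschitz.

The mechanism of non-existence is visible in two variables. Let the equilibria form a circle, $|y|=1$, and let a fluid perturbation $\rho\in\R^2$ contribute the energy $\rho\cdot y$. Equilibrium then means $\rho\cdot y^\perp=0$. Suppose that a flow through the body is deflected by the strain so that $\dot\rho=y^\perp$. Then $|\rho|$ is constant, so $\rho(0)=0$ gives $\rho\equiv0$, which contradicts $|\dot\rho|=1$. The body is a motor without friction; compare the flux-driven zero-energy modes observed in \cite{Bau}. To realize this in \eqref{Sys}, we choose the coupling term of $\Phi$ as a periodic solution of the diffusion equation in which the angle on the circle plays the role of time.

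Several ideas in the other proofs have predecessors. Quasi-stationary problems with a nonconvex energy were treated by global minimization in \cite{Luc,RS,MRS}, with a dissipation that does not depend on the minimizing variable. Our proof of Theorem \ref{Th:Main}(i) adapts the chain-rule argument of \cite{BCC,RS}. Theorem \ref{Th:Open} is an infinite-dimensional instance of Filippov's sliding motion \cite{Fil}. Theorem \ref{Th:Vib} is in the spirit of dither in control theory \cite{ZS} and of regularization by irregular paths \cite{CG,GG}.

Section \ref{Sec:Setting} contains the assumptions and the statements. The existence results are proved in Section \ref{Sec:Ex}, and the counterexamples are constructed in Section \ref{Sec:Non}.

\section{Mathematical setting and main results}\label{Sec:Setting}

\subsection{Notation}

Let $d\ge2$ and $p>d$. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outer normal $\vec n$, and let $\Gamma_D\subset\pl\Omega$ have positive surface measure. We fix $\chi_D\in W^{2,p}(\Omega;\R^d)$ with $\det\nabla\chi_D>0$ on $\overline\Omega$. The set of admissible deformations is
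\[
\calY:=\{\chi\in W^{2,p}(\Omega;\R^d)\mid \chi=\chi_D\text{ on }\Gamma_D,\ \det\nabla\chi>0\text{ on }\overline\Omega\}.
\]
We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$, and $\ip{\cdot,\cdot}$ for the $L^2$ product and for duality pairings. Body forces and tractions are collected in a load $\ell(t)\in X:=H^1(\Omega;\R^d)^*$.

\subsection{Finite-strain poro-elasticity}

We use the natural boundary conditions for \eqref{Sys1}, and for the fluid the exchange law
\[
\calM\nabla\mu\cdot\vec n+\kappa\, g(\mu-\mu_\ext)=0\quad\text{on }\pl\Omega .
\]
In the following assumptions $a_0>0$ is a constant.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The potential $\scrH$ is $C^1$ and frame-indifferent, $\scrH(0)=0\le\scrH(G)\le C(1+|G|^p)$, and $\scrH(G)-a_0(|G|^2+|G|^p)$ is convex.
\item\label{A2} For some $B>0$,
\[
\Phi(x,F,c)=W(x,F)+c\,b(x,F)+\psi(c),\qquad \psi(c)=c\log c-c+1+\tfrac B2(c-1)^2 .
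\]
The functions $W,b\in C^1(\overline\Omega\times\GL^+(d))$ are frame-indifferent. For some $q\ge\frac{pd}{p-d}$ and $0\le s<p$,
\[
W(x,F)\ge a_0\big(|F|^p+(\det F)^{-q}\big)-C,\qquad |b(x,F)|\le C(1+|F|^s).
\]
\item\label{A3} The mobility $\calM:\GL^+(d)\times[0,\infty)\to\R^{d\times d}_{\rm sym}$ is continuous. There is $m>0$ such that $C_K^{-1}c^mI\le\calM(F,c)\le C_Kc^mI$ for $F$ in any compact set $K\subset\GL^+(d)$.
\item\label{A4} We have $0\le\kappa\in L^\infty(\pl\Omega)$ and $\mu_\ext\in C([0,T]\times\pl\Omega)$. The function $g$ is nondecreasing, Lipschitz and bounded, and $g(z)=z$ for $|z|\le1$.
\item\label{A5} We have $\ell\in C([0,T];X)$, $\chi_0\in\calY$ and $0\le c_0\in L^\infty(\Omega)$.
\end{enumerate}

\begin{Ex}[Biot's energy and Darcy's law]
The free energy
\[
\Phi_{\rm el}(F)+\tfrac B2\big(c-1-\beta(\det F-1)\big)^2+c\log c-c+1
\]
has the form \ref{A2}, with $b=-B\beta(\det F-1)$. The pull-back of the isotropic Eulerian mobility $(c/\det F)^mI$ is
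\begin{equation}\label{Darcy}
\calM(F,c)=c^m(\det F)^{1-m}F^{-1}F^{-\top}.
\end{equation}
There is no restriction on $\beta$, on $B>0$ or on $m>0$.
\end{Ex}

We abbreviate $b_\chi:=b(\cdot,\nabla\chi)\in W^{1,p}(\Omega)$, so that $\mu=\psi'(c)+b_\chi$. The part of the energy that depends on $\chi$ is
\[
\calE(t,\chi,c):=\int_\Omega W(x,\nabla\chi)+c\,b_\chi+\scrH(\rmD^2\chi)\dd x-\ip{\ell(t),\chi}.
\]
Its minimum over $\calY$ is denoted by $\calI(t,c)$, and the set of minimizers by $\calS(t,c)$. For bounded $c\geq 0$ with $c^{m/2}\in H^1(\Omega)$ we understand the flux as in \cite{vOL}:
\[
\calM\nabla\mu:=\tfrac2m(1+Bc)\,c^{-m/2}\calM(\nabla\chi,c)\nabla c^{m/2}+\calM(\nabla\chi,c)\nabla b_\chi .
\]
By \ref{A3} the first coefficient extends continuously by zero to $c=0$. With $\psi'(0)=-\infty$ and $g(-\infty)=\inf g$, we set
\[
\calF(t,\chi,c;\zeta):=\int_\Omega\calM\nabla\mu\cdot\nabla\zeta\dd x+\int_{\pl\Omega}\kappa\,g(\mu-\mu_\ext(t))\,\zeta\dd S,\qquad\zeta\in H^1(\Omega).
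\]

\begin{Def}[Weak solution]\label{Def:Weak}
Let $\chi\in L^\infty(0,T;W^{2,p}(\Omega;\R^d))$ take values in $\calY$, with $\operatorname{ess\,inf}\det\nabla\chi>0$. Let
\[
0\le c\in L^\infty((0,T)\times\Omega)\cap H^1(0,T;H^1(\Omega)^*),\qquad c^{m/2}\in L^2(0,T;H^1(\Omega)).
\]
The pair $(\chi,c)$ is a \emph{weak solution} if for a.e.\ $t$
\begin{align}
\int_\Omega\pl_F\Phi(x,\nabla\chi,c):\nabla v+\pl_G\scrH(\rmD^2\chi)\,\vdots\,\rmD^2v\dd x&=\ip{\ell(t),v},\label{Mech}\\
\ip{\dot c,\zeta}+\calF(t,\chi,c;\zeta)&=0\label{Diff}
\end{align}
for all $v\in W^{2,p}(\Omega;\R^d)$ vanishing on $\Gamma_D$ and all $\zeta\in H^1(\Omega)$, and if
\begin{equation}\label{Init}
c(0)=c_0,\qquad \operatorname*{ess\,lim\,sup}_{t\to0}\calE(t,\chi(t),c(t))\le\calE(0,\chi_0,c_0).
\end{equation}
It is \emph{stable} if $\chi(t)\in\calS(t,c(t))$ for a.e.\ $t$.
\end{Def}

The second condition in \eqref{Init} only forbids an initial jump to a state of higher energy. It follows from continuity of $\chi$ at $t=0$, from an energy inequality, or from $\chi(t)\in\calS(t,c(t))$.

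\subsection{Statement of the main results}

We call $\calM$ \emph{strain-dependent} if it is smooth on $\GL^+(d)\times(0,\infty)$ and $\pl_F\calM\not\equiv0$. The mobility \eqref{Darcy} is an example.

\begin{Th}[When viscosity can be omitted]\label{Th:Main}
Let $\scrH$, $\psi$, $\calM$ and $g$ be as in \ref{A1}--\ref{A4}.
\begin{itemize}
\item[(i)] Suppose that $\calM$ is independent of $F$. Then for all data satisfying \ref{A1}--\ref{A5} with $\ell\in W^{1,1}(0,T;X)$ there is a stable weak solution on $[0,T]$.
\item[(ii)] Suppose that $\calM$ is strain-dependent. Then there are data satisfying \ref{A1}--\ref{A5} for which no weak solution exists on $[0,T]$, for any $T>0$. Here $\Omega$, $W$, $b$ and $\mu_\ext=\mu_\ext(x)$ are smooth, $\kappa=1$, $\ell=0$, $c_0$ is a positive constant, and $\chi_0\in\calS(0,c_0)$ is affine. Moreover, $b$ and $\mu_\ext-\psi'(c_0)$ can be taken arbitrarily small in $C^2$.
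\end{itemize}
\end{Th}

The next result shows that the obstruction is caused neither by the hyperstress nor by a lack of polyconvexity. Let $h$ be smooth on $(0,\infty)$, with $h''>0$ and $h'(J_*)=1$ for some $J_*$. An example is $h(J)=(J-1)^2-\log J$.

\begin{Th}[A neo-Hookean solid]\label{Th:NH}
Let $\Omega\subset\R^2$ be smooth, $\scrH=0$, $\Gamma_D=\emptyset$, $\kappa=1$, $c_0=1$, and let $\calM$ be given by \eqref{Darcy}. There are a uniform traction $\sigma\vec n$, smooth $b$ and $\mu_\ext$, a circle of matrices $F_\theta$, and $\delta>0$ such that the following holds. The frame-indifferent free energy
\[
\Phi(x,F,c)=\tfrac12|F|^2+h(\det F)+(c-1)\,b(x,F)+\psi(c)
\]
is polyconvex in $F$ for $0\le c\le2$, and each map $x\mapsto F_\theta x$ is a global minimizer at $c=c_0$. However, for no $T>0$ is there a solution of \eqref{Mech}--\eqref{Diff}, with $c$ in the class of Definition \ref{Def:Weak} and $c(0)=c_0$, such that
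\begin{equation}\label{Close}
\min_\theta\norm{\nabla\chi(t)-F_\theta}_\infty+\norm{c(t)-1}_\infty\le\delta\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{Th}

The proof shows that \eqref{Mech} and \eqref{Close} imply $\chi(t)\in H^2$, so that \eqref{Diff} is meaningful. For stable solutions, non-existence persists under perturbation of the data.

\begin{Th}[An open set of data]\label{Th:Open}
In the situation of Theorem \ref{Th:Main}(ii), there are smooth $\Omega$, $\chi_D$, $W$, $b$, $\mu_\ext$ and a constant $c_*>0$ such that, with $\kappa=1$, the following holds. For every $T>0$ there is $\delta>0$ such that no stable weak solution exists on $[0,T]$ if
\[
\norm{\ell}_{W^{1,1}(0,T;X)}+\norm{c_0-c_*}_\infty\le\delta .
\]
\end{Th}

Slightly rougher loads behave in the opposite way. We call $\ell\in C([0,T];X)$ \emph{vibrating} if for all $e\in X$ and $n\in\mathbb N$ there are $\lambda\ge n$ and $a\ge n/\lambda$ such that
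\begin{equation}\label{Vib}
\norm{\ell(t')-\ell(t)-a(\sin\lambda t'-\sin\lambda t)\,e}_X<a/n\qquad\text{whenever }|t'-t|\le2\pi/\lambda .
\end{equation}
Nonzero multiples of a vibrating load are vibrating.

\begin{Th}[Existence for generic loads]\label{Th:Vib}\
\begin{itemize}
\item[(i)] Assume \ref{A1}--\ref{A5}, and let $\ell=\ell_0+\ell_1$ with $\ell_0\in W^{1,1}(0,T;X)$ and $\ell_1$ vibrating. Then there is a stable weak solution on $[0,T]$, and $\calS(t,c(t))=\{\chi(t)\}$ for a.e.\ $t$.
\item[(ii)] For $0\le\alpha<1$, the vibrating loads form a dense $G_\delta$-set in the closure of the smooth functions in $C^{\alpha}([0,T];X)$. For every nondecreasing $\omega$ with $\omega(\tau)/\tau\to\infty$ as $\tau\to0$, there is a vibrating body force in $C([0,T];L^2(\Omega;\R^d))$ with modulus of continuity $\omega$.
\end{itemize}
\end{Th}

\begin{Rem}[Scope of the results]\
\begin{itemize}
\item[(i)] The set of vibrating loads does not depend on the material or on the other data. For an arbitrary continuous load, Proposition \ref{Prop:Relax} gives a solution in which the flux is averaged over $\calS(t,c(t))$.
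\item[(ii)] In contrast to \cite{vOL,vO}, our $\Phi$ may depend on $x$, its coupling term is affine in $c$, $\scrH$ has a quadratic part, and the exchange rate $g$ saturates. The proofs of Theorems \ref{Th:Main}(ii) and \ref{Th:NH} also apply to $g(z)=z$, if $\mu\in L^2((0,T)\times\pl\Omega)$ is required as in those papers.
\item[(iii)] In the counterexamples the mobility is given, but the coupling $b$ is constructed and depends on $x$. The existence theorems use the hyperstress. We make no claim about uniqueness of $c$.
\end{itemize}
\end{Rem}

\section{Existence of solutions}\label{Sec:Ex}

Throughout this section we assume \ref{A1}--\ref{A5}.

\subsection{Properties of minimizers}

\begin{Lemma}\label{Lem:Min}
For each $R>0$ there is a set $\calY_R\subset\calY$, compact in $W^{2,p}$, such that $\emptyset\ne\calS(t,c)\subset\calY_R$ whenever $0\le c\in L^2(\Omega)$ and $\norm c_1,\norm{\ell(t)}_X\le R$. Minimizers satisfy \eqref{Mech}. If $t_n\to t$ and $c_n\rightharpoonup c$ in $L^2(\Omega)$, then $\calI(t_n,c_n)\to\calI(t,c)$, and every cluster point of a sequence $\chi_n\in\calS(t_n,c_n)$ lies in $\calS(t,c)$.
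\end{Lemma}

\begin{proof}
We have $|\ip{c,b_\chi}|\le CR(1+\norm\chi_{W^{2,p}}^s)$ with $s<p$. Hence $\calE(t,\chi,c)\le\calE(t,\chi_D,c)$ implies
\[
\norm\chi_{W^{2,p}}+\norm{(\det\nabla\chi)^{-1}}_q\le C_R.
\]
Since $q\ge pd/(p-d)$, this bound gives a uniform positive lower bound for $\det\nabla\chi$, see \cite{HK} and \cite[Thm.~3.1]{MR}. The direct method now yields minimizers, and they satisfy \eqref{Mech}.

Let $\chi_n$ be minimizers for data bounded by $R$, with $\chi_n\rightharpoonup\chi$ in $W^{2,p}$. Then $\nabla\chi_n\to\nabla\chi$ uniformly. Comparison of $\chi_n$ with $\chi$ gives $\limsup\int\scrH(\rmD^2\chi_n)\le\int\scrH(\rmD^2\chi)$. By \ref{A1} this forces $\norm{\rmD^2\chi_n}_p\to\norm{\rmD^2\chi}_p$, so the convergence is strong. Thus the closure $\calY_R$ of the set of all these minimizers is compact. The last assertions hold because $\calE(t_n,\cdot,c_n)\to\calE(t,\cdot,c)$ uniformly on $\calY_R$.
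\end{proof}

Along a curve $c(t)$ we have
\begin{equation}\label{Incr}
\calE(t',\chi,c(t'))-\calE(t,\chi,c(t))=\ip{c(t')-c(t),b_\chi}-\ip{\ell(t')-\ell(t),\chi}.
\end{equation}

\begin{Lemma}\label{Lem:Curve}
Let $c\in H^1(0,T;H^1(\Omega)^*)$ be nonnegative and bounded on $(0,T)\times\Omega$.
\begin{itemize}
\item[(i)] If $\ell\in W^{1,1}(0,T;X)$, then $\calI(t,c(t))$ is absolutely continuous, and for a.e.\ $t$
\[
\tfrac{\rm d}{{\rm d}t}\calI(t,c(t))=\ip{\dot c(t),b_\chi}-\ip{\dot\ell(t),\chi}\qquad\text{for all }\chi\in\calS(t,c(t)).
\]
\item[(ii)] If $\ell=\ell_0+\ell_1$ is as in Theorem \ref{Th:Vib}(i), then $\calS(t,c(t))$ is a singleton for a.e.\ $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Absolute continuity follows from \eqref{Incr}, because $\chi$ and $b_\chi$ are bounded in $H^1$ on $\calY_R$. For $\chi\in\calS(t,c(t))$, the function $t'\mapsto\calE(t',\chi,c(t'))-\calI(t',c(t'))$ has a minimum at $t'=t$. This gives the formula wherever $c$, $\ell$ and $\calI(\cdot,c(\cdot))$ are differentiable.

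(ii) The map $t\mapsto\calS(t,c(t))$ has a compact graph. It therefore has a countable family of measurable selections that is dense for every $t$ \cite[Ch.~III]{CV}. It suffices to show that two measurable selections $\chi,\tilde\chi$ agree a.e.

Let $t\in(0,T)$ be a point at which both are approximately continuous and $c,\ell_0$ are differentiable. We compare $\chi(t')$ and $\tilde\chi(t)$ at both times $t$ and $t'$. By \eqref{Incr},
\[
\ip{\ell(t')-\ell(t),\chi(t')-\tilde\chi(t)}\ge\ip{c(t')-c(t),b_{\chi(t')}-b_{\tilde\chi(t)}},
\]
and therefore
\begin{equation}\label{Mono}
\ip{\ell_1(t')-\ell_1(t),\chi(t')-\tilde\chi(t)}\ge-C_t|t'-t| .
\end{equation}
Suppose that $\chi(t)\ne\tilde\chi(t)$. Choose $e\in X$ with $\ip{e,\chi(t)-\tilde\chi(t)}=1$, and take $\lambda_n,a_n$ from \eqref{Vib}. On at least a third of the interval $(t,t+2\pi/\lambda_n)$ we have $|\sin\lambda_nt'-\sin\lambda_nt|\ge\frac12$. By approximate continuity we can pick such points $t_n'$ with $\chi(t_n')\to\chi(t)$ and $\tilde\chi(t_n')\to\tilde\chi(t)$. Dividing \eqref{Mono} by $a_n\ge n/\lambda_n$ gives
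\[
\liminf_{n\to\infty}\,(\sin\lambda_nt_n'-\sin\lambda_nt)\ge0 .
\]
Exchanging $\chi$ and $\tilde\chi$ in \eqref{Mono} shows that the upper limit is $\le0$. This contradicts the choice of $t_n'$.
\end{proof}

\subsection{Time discretization and a priori estimates}

Set $m_0:=\norm{c_0}_1+T\norm\kappa_{L^1(\pl\Omega)}\sup|g|+1$ and $R:=m_0+\max_t\norm{\ell(t)}_X$. Let $T/\tau\in\mathbb N$ and $t_k=k\tau$. The truncation level $N$ will be fixed below, independently of $\tau$.

Given $c_{k-1}$, we choose $\chi_k\in\calS(t_{k-1},c_{k-1})$ and put $b_k:=b_{\chi_k}$. We then look for $z_k\in H^1(\Omega)$ such that, with $c_k:=(\psi')^{-1}(z_k)>0$,
\begin{multline}\label{Disc}
\Big\langle\frac{c_k-c_{k-1}}\tau,\zeta\Big\rangle+\int_\Omega\calM(\nabla\chi_k,\min\{c_k,N\})\nabla(z_k+b_k)\cdot\nabla\zeta\dd x\\
+\int_{\pl\Omega}\kappa\,g(z_k+b_k-\mu_\ext(t_k))\zeta\dd S+\tau(z_k,\zeta)_{H^1}=0\qquad\text{for all }\zeta\in H^1(\Omega).
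\end{multline}
The function $(\psi')^{-1}$ is increasing and Lipschitz. If $c_k$ is replaced inside $\calM$ by $(\psi')^{-1}(\tilde z)$ with $\tilde z\in L^2(\Omega)$, the problem is strongly monotone. Its solution is bounded in $H^1$ independently of $\tilde z$ and depends continuously on $\tilde z$. Schauder's theorem therefore gives a solution of \eqref{Disc}.

For weak solutions we use the convex chain rule \cite[Lemme 3.3]{Bre} in the Hilbert space $H^1(\Omega)^*$. It says that if $G$ is convex and $C^1$ and $G'(c)\in L^2(0,T;H^1(\Omega))$, then $\int_\Omega G(c)\dd x$ is absolutely continuous with derivative $\ip{\dot c,G'(c)}$.

\begin{Lemma}[A priori estimates]\label{Lem:Apriori}
There are $N$ and $C$ such that, for small $\tau$, we have $\chi_k\in\calY_R$, $c_k\le N$, and
\begin{equation}\label{Est}
\sum_k\tau\Big(\norm{c_k^{m/2}}_{H^1}^2+\tau\norm{z_k}_{H^1}^2+\Big\|\frac{c_k-c_{k-1}}\tau\Big\|^2_{(H^1)^*}\Big)\le C .
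\end{equation}
Every stable weak solution satisfies $\chi(t)\in\calY_R$, $c\le N$ and $\norm{c^{m/2}}_{L^2(0,T;H^1)}\le C$. The constants depend on $c_0$ and $\ell$ only through upper bounds for $\norm{c_0}_\infty$ and $\max_t\norm{\ell(t)}_X$.
\end{Lemma}

\begin{proof}
\textit{Step 1. Entropy and mass.} Fix $N$, and suppose that $\norm{c_j}_1\le m_0$ for $j<k$. Then $\chi_j\in\calY_R$ for $j\le k$. We test \eqref{Disc} with $z_j$ and use convexity of $\psi$, Young's inequality and $g(z+z')z\ge-|z'|\sup|g|$. This gives
\[
\sum_{j\le k}\tau\Big(\int_\Omega\min\{c_j,N\}^m|\nabla z_j|^2\dd x+\tau\norm{z_j}_{H^1}^2\Big)\le C_N .
\]
Testing with $1$ now yields $\norm{c_k}_1\le m_0-1+C_N\sqrt\tau\le m_0$ for small $\tau$. By induction both bounds hold for all $k$.

\textit{Step 2. Upper bound.} Take $N$ so large that
\[
N/2\ge\max\{1,\norm{c_0}_\infty,2m_0/|\Omega|\},\qquad \psi'(N/2)\ge\sup_{\calY_R}\norm{b_\chi}_\infty+\sup|\mu_\ext| .
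\]
For $L\ge N/2$ let $A(L):=\max_k|\{c_k>L\}|$, so that $A(L)\le|\Omega|/2$. Choose $k\ge1$ for which $v:=(c_k-L)^+$ has the largest $L^2$-norm, and test \eqref{Disc} with $v$. The first, third and fourth terms are nonnegative. On $\{c_k>L\}$ the truncated mobility lies between $C^{-1}N^mI$ and $CN^mI$, and $\psi''\ge B$. The factor $N^m$ cancels, and we get
\[
\norm{\nabla v}_2^2\le C\int_{\{c_k>L\}}|\nabla b_k|^2\dd x\le CA(L)^{1-2/p},
\]
with $C$ independent of $N$. Since $v$ vanishes on half of $\Omega$, the Sobolev--Poincar\'e inequality gives $\norm v_2\le C\norm{\nabla v}_{2d/(d+2)}\le CA(L)^{1/d}\norm{\nabla v}_2$. Hence
\[
(L'-L)^2A(L')\le CA(L)^{1+2/d-2/p}\qquad\text{for }L'>L\ge N/2 .
\]
The exponent exceeds $1$. Stampacchia's lemma \cite[Ch.~II, Lemma B.1]{KS} gives $A(N/2+C_1)=0$, with $C_1$ independent of $N$. We fix $N\ge2C_1$. Then $c_k\le N$, and the truncation is inactive. Estimate \eqref{Est} follows from Step 1, the inequality $|\nabla c_k^{m/2}|\le\frac m2c_k^{m/2}|\nabla z_k|$, and \eqref{Disc}.

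\textit{Step 3. Stable solutions.} Testing \eqref{Diff} with $1$ bounds the mass, so $\chi(t)\in\calY_R$. If $N':=\operatorname{ess\,sup}c>N$, we repeat Step 2 with $N'$ in place of $N$. The bound for $\norm{(c(t)-L)^+}_2^2$ is now obtained at almost all times at which its derivative is nonnegative. It then holds at all times, since this function is absolutely continuous and vanishes at $t=0$. We find $N'\le N'/2+C_1$, a contradiction. Finally, we repeat Step 1 with the test function $\psi'(\max\{c,\eps\})$ and let $\eps\to0$.
\end{proof}

\subsection{Limit passage}

\begin{Prop}[Relaxed solutions]\label{Prop:Relax}
There are $c$ as in Definition \ref{Def:Weak}, with $c(0)=c_0$, and a measurable family of probability measures $\nu_t$ supported in $\calS(t,c(t))$, such that for a.e.\ $t$
\begin{equation}\label{Relax}
\ip{\dot c,\zeta}+\int\calF(t,\chi,c;\zeta)\dd\nu_t(\chi)=0\qquad\text{for all }\zeta\in H^1(\Omega).
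\end{equation}
If $\ell\in W^{1,1}(0,T;X)$, then in addition
\begin{equation}\label{Anti}
\int_0^T\!\!\iint\calF(t,\chi,c;b_\chi-b_{\tilde\chi})-\calF(t,\tilde\chi,c;b_\chi-b_{\tilde\chi})\dd\nu_t(\chi)\dd\nu_t(\tilde\chi)\dd t\le0 .
\end{equation}
\end{Prop}

\begin{proof}
\textit{Step 1. Compactness.} Let $(t_\tau,\chi_\tau,c_\tau)$ be equal to $(t_k,\chi_k,c_k)$ on $(t_{k-1},t_k]$. By Lemma \ref{Lem:Apriori} and the Arzel\`a--Ascoli theorem, along a subsequence the affine interpolants of $c_k$ converge to some $c$, weakly in $H^1(0,T;H^1(\Omega)^*)$ and uniformly in $H^1(\Omega)^*$. For every $t$, both $c_\tau(t)$ and the preceding value $c_{k-1}$ converge weakly in $L^2(\Omega)$ to $c(t)$.

Since $\calY_R$ is compact, a further subsequence of $\chi_\tau$ generates a Young measure $\nu_t$ on $\calY_R$, see \cite{Val}. This means that
\[
\int_0^T U(t,\chi_\tau(t))\dd t\to\int_0^T\!\!\int U(t,\chi)\dd\nu_t(\chi)\dd t
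\]
for every Carath\'eodory function $U$ with an integrable majorant. The choice $U=\dist(\chi,\calS(t,c(t)))$ and Lemma \ref{Lem:Min} show that $\nu_t$ is supported in $\calS(t,c(t))$.

\textit{Step 2. The flux.} Fix $t$. Along any subsequence on which $c_\tau(t)^{m/2}$ is bounded in $H^1$, Rellich's theorem and Step 1 give $c_\tau(t)^{m/2}\rightharpoonup c(t)^{m/2}$ in $H^1$. In particular $c_\tau(t)\to c(t)$ in measure, in $\Omega$ and on $\pl\Omega$. Fatou's lemma shows that $c^{m/2}\in L^2(0,T;H^1(\Omega))$.

For a compact set $Z\subset H^1(\Omega)$ put
\[
e_\tau(t):=\sup_{\chi\in\calY_R,\ \zeta\in Z}\big|\calF(t_\tau,\chi,c_\tau(t);\zeta)-\calF(t,\chi,c(t);\zeta)\big| .
\]
Along the subsequences just described, $e_\tau(t)\to0$. Indeed, by compactness we may assume that $\chi$ and $\zeta$ converge strongly, and then $\nabla c_\tau^{m/2}$ is the only weakly convergent factor in $\calF$. Moreover, $e_\tau$ is bounded in $L^2(0,T)$, and the set of times with $\norm{c_\tau^{m/2}}_{H^1}>L$ has measure at most $C/L^2$. Hence $e_\tau\to0$ in $L^1(0,T)$. The last term in \eqref{Disc} tends to zero by \eqref{Est}. Taking $Z=\{\zeta\}$ and passing to the limit gives \eqref{Relax}.

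\textit{Step 3. The inequality.} Since $\chi_k\in\calS(t_{k-1},c_{k-1})$, we have
\[
\calI(t_k,c_k)-\calI(t_{k-1},c_{k-1})\le\ip{c_k-c_{k-1},b_k}-\ip{\ell(t_k)-\ell(t_{k-1}),\chi_k}.
\]
We insert \eqref{Disc} with $\zeta=b_k$, sum over $k$, and apply Step 2 with $Z=\{b_\chi\mid\chi\in\calY_R\}$. This yields
\[
\calI(T,c(T))-\calI(0,c_0)\le-\int_0^T\!\!\int\calF(t,\chi,c;b_\chi)+\ip{\dot\ell,\chi}\dd\nu_t(\chi)\dd t .
\]
By Lemma \ref{Lem:Curve}(i) and \eqref{Relax}, the left-hand side equals
\[
-\int_0^T\!\!\iint\calF(t,\tilde\chi,c;b_\chi)+\ip{\dot\ell,\chi}\dd\nu_t(\chi)\dd\nu_t(\tilde\chi)\dd t .
\]
Subtracting and symmetrizing in $\chi,\tilde\chi$ gives \eqref{Anti}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Th:Main}(i)]
Let $\mu,\tilde\mu$ be the chemical potentials for $\chi,\tilde\chi$, and let $\eta:=b_\chi-b_{\tilde\chi}$. Since $\calM=\calM(c)$, the integrand in \eqref{Anti} equals
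\[
\int_\Omega\calM(c)\nabla\eta\cdot\nabla\eta\dd x+\int_{\pl\Omega}\kappa\big(g(\mu-\mu_\ext)-g(\tilde\mu-\mu_\ext)\big)\eta\dd S .
\]
Both densities are nonnegative, and the expression is continuous in $(\chi,\tilde\chi)$. So for a.e.\ $t$ it vanishes for all $\chi,\tilde\chi\in\operatorname{supp}\nu_t$. Then $\calM(c)\nabla\eta=0$ and the two boundary fluxes agree. Thus $\calF(t,\chi,c;\cdot)$ is the same for all $\chi\in\operatorname{supp}\nu_t$. By \eqref{Relax} and Lemma \ref{Lem:Min}, any measurable selection $\chi(t)\in\operatorname{supp}\nu_t$ gives a stable weak solution.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Th:Vib}]
(i) By Lemma \ref{Lem:Curve}(ii), $\nu_t$ is a Dirac measure for a.e.\ $t$. So \eqref{Relax} reduces to \eqref{Diff}.

(ii) It suffices to require \eqref{Vib} for $e$ in a countable dense set. For fixed $e$ and $n$ the condition is open under uniform convergence. It is also dense: add $\lambda^{-(1+\alpha)/2}\sin(\lambda t)\,e$ to a smooth load and let $\lambda\to\infty$. The first claim now follows from Baire's theorem.

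For the second claim, choose $e_j\in L^2(\Omega;\R^d)$ such that every point of $X$ is a cluster point of $(e_j)$. We put
\[
\ell_1(t):=\sum_{j\ge1} a_j\sin(\lambda_jt)\,e_j,\qquad a_j:=L_j/\lambda_j,\qquad L_j:=j\Big(1+\sum_{i<j}L_i\norm{e_i}_2\Big).
\]
Here $\lambda_j\ge j$ is chosen inductively so large that $2a_j\norm{e_j}_2\le2^{-j}a_i$ for all $i<j$, and that the $j$-th term has modulus of continuity $2^{-j}\omega$. The latter is possible since $\omega(\tau)/\tau\to\infty$. For $|t'-t|\le2\pi/\lambda_j$, the terms with $i\ne j$ contribute at most $(2\pi/j+2^{-j})a_j$ to $\ell_1(t')-\ell_1(t)$. As $a_j\lambda_j\ge j$, condition \eqref{Vib} holds for all large $j$ for which $e_j$ is sufficiently close to $e$.
\end{proof}

\section{Non-existence of solutions}\label{Sec:Non}

In this section $\Omega$ is smooth, $\kappa=1$, and $\calM$ is strain-dependent. We write $\rho:=c-c_*$ for a constant $c_*>0$, and we omit $t$ from $\calF$.

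\subsection{Construction of the coupling}

Let $\Theta$ be either the circle $\mathbb S^1=\R/2\pi\mathbb Z$ or the set $\{+,-\}$. We consider matrices $F_\theta\in\GL^+(d)$ such that $\theta\mapsto F_\theta^\top F_\theta$ is a smooth embedding of $\Theta$. We put $\chi_\theta(x):=F_\theta x$ and $M_\theta:=\calM(F_\theta,c_*)$. We need smooth functions $\varphi_\theta$, $w_\theta$ and $\varphi_\ext$ such that
\begin{equation}\label{Phi}
\ip{w_\theta,\zeta}+\int_\Omega M_\theta\nabla\varphi_\theta\cdot\nabla\zeta\dd x+\int_{\pl\Omega}(\varphi_\theta-\varphi_\ext)\zeta\dd S=0\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}

\begin{Lemma}\label{Lem:Phi}\
\begin{itemize}
\item[(i)] Let $F_\theta=F_*+r(A_1\cos\theta+A_2\sin\theta)+O(r^2)$ depend smoothly on $(\theta,r)$, and suppose that $\pl_F\calM(F_*,c_*)A_1\ne0$. For small $r>0$, equation \eqref{Phi} has a smooth periodic solution with $w_\theta=\pl_\theta\varphi_\theta$, and $w_\theta\ne0$ for every $\theta$.
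\item[(ii)] Let $\Theta=\{+,-\}$ and $M_+\ne M_-$. Then \eqref{Phi} has a smooth solution with $w_\pm=\varphi_\pm-\varphi_\mp\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $M_*:=\calM(F_*,c_*)$ and $M_j:=\pl_F\calM(F_*,c_*)A_j$. Choose $\xi\in\R^d$ with $M_1\xi\ne0$, and set $\varphi_\ext:=\xi\cdot x+M_*\xi\cdot\vec n$. With $w_\theta=\pl_\theta\varphi_\theta$, equation \eqref{Phi} is a linear parabolic problem in the periodic time $\theta$. For $r=0$ its solution is $\xi\cdot x$, and Fourier series show that its operator is an isomorphism
\[
H^2(\mathbb S^1;H^1(\Omega))\cap H^3(\mathbb S^1;H^1(\Omega)^*)\to H^2(\mathbb S^1;H^1(\Omega)^*).
\]
The operator depends smoothly on $r$. So for small $r$ there is a unique solution, which is smooth by parabolic regularity, and
\[
\varphi_\theta=\xi\cdot x+r\operatorname{Re}(e^{i\theta}\phi)+O(r^2)\qquad\text{in }C^1(\mathbb S^1;H^1(\Omega)).
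\]
Here $\phi$ solves
\[
i\phi=\DIV(M_*\nabla\phi)\ \text{ in }\Omega,\qquad M_*\nabla\phi\cdot\vec n+\phi=-(M_1-iM_2)\xi\cdot\vec n\ \text{ on }\pl\Omega .
\]
The boundary datum is not zero, so $\phi\ne0$. If $\operatorname{Re}(ie^{i\theta}\phi)=0$ for some $\theta$, then $e^{i\theta}\phi$ is real. The equation in $\Omega$ then forces $\phi=0$, a contradiction. Hence $\min_\theta\norm{\pl_\theta\varphi_\theta}_2\ge r/C-Cr^2>0$ for small $r$.

(ii) Choose $\xi$ with $M_+\xi\ne M_-\xi$, and set $\varphi_\ext:=\xi\cdot x+M_+\xi\cdot\vec n$. The system for $(\varphi_+,\varphi_-)$ is coercive and elliptic, so it has a smooth solution. If $\varphi_+=\varphi_-$, the equation for $\theta=+$ shows that both are equal to $\xi\cdot x$. The equation for $\theta=-$ then gives $(M_+-M_-)\xi\cdot\vec n=0$ on $\pl\Omega$, which is false.
\end{proof}

We fix $r$. Since \eqref{Phi} is linear, we may multiply all functions in it by a small constant. In particular we can assume that $|\varphi_\theta-\varphi_\ext|\le1$ on $\pl\Omega$. We regard $\varphi_\theta(x)$ as a function of $x$ and $F_\theta^\top F_\theta$, extend it to a tubular neighbourhood, and cut it off. This gives a smooth frame-indifferent function $b$, compactly supported in $F\in\GL^+(d)$ and as small in $C^2$ as we wish, with
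\[
b(x,F_\theta)=\varphi_\theta(x).
\]
Finally, we set $\mu_\ext:=\psi'(c_*)+\varphi_\ext$. Then \eqref{Phi} becomes
\begin{equation}\label{Key}
-\calF(\chi_\theta,c_*;\zeta)=\ip{w_\theta,\zeta}\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
In other words, in the state $(\chi_\theta,c_*)$ the diffusion equation prescribes $\dot c=w_\theta$.

\subsection{Estimates for the concentration and the deformation}

Let $S(c):=\max\{c-c_*,-c_*/2\}$ and $G(c):=\int_{c_*}^cS$. For $c\ge0$ we have
\[
\rho^2/8\le G(c)\le\rho^2/2,\qquad |S(c)|\le|\rho|,\qquad |S(c)-\rho|\le2\rho^2/c_* .
\]

\begin{Lemma}\label{Lem:Lyap}
Let $c$ be as in Definition \ref{Def:Weak} and satisfy \eqref{Diff}, where $\chi(t)\in H^2$ and $\nabla\chi$ takes values in a compact set $K\subset\GL^+(d)$. Then, for a.e.\ $t$ and every $\theta\in\Theta$,
\[
\frac{\rm d}{{\rm d}t}\int_\Omega G(c)\dd x+\frac1C\norm{\nabla S(c)}_2^2\le\ip{w_\theta,\rho}+C\big(\norm\rho_2^2+\norm{\nabla\chi-F_\theta}_{H^1}^2\big).
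\]
The constant depends on the solution only through $K$ and an upper bound for $c$. It stays bounded when $b$ and $\varphi_\ext$ are scaled down.
\end{Lemma}

\begin{proof}
The function $S=S(c)$ is a Lipschitz function of $c^{m/2}$, so it belongs to $L^2(0,T;H^1(\Omega))$. By the chain rule and \eqref{Key},
\[
\frac{\rm d}{{\rm d}t}\int_\Omega G(c)\dd x=\ip{w_\theta,S}-\big(\calF(\chi,c;S)-\calF(\chi_\theta,c_*;S)\big).
\]
The first term is at most $\ip{w_\theta,\rho}+C\norm\rho_2^2$. The volume part of the bracket is
\[
\int_{\{c>c_*/2\}}\psi''(c)\,\calM(\nabla\chi,c)\nabla S\cdot\nabla S+\big(\calM(\nabla\chi,c)\nabla b_\chi-M_\theta\nabla\varphi_\theta\big)\cdot\nabla S\dd x .
\]
On this set $\calM$ is uniformly elliptic and Lipschitz. Moreover, $\norm{b_\chi-\varphi_\theta}_{H^1}\le C\norm{\nabla\chi-F_\theta}_{H^1}$. So the volume part is at least
\[
C^{-1}\norm{\nabla S}_2^2-C\big(\norm\rho_2+\norm{\nabla\chi-F_\theta}_{H^1}\big)\norm{\nabla S}_2 .
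\]
On the boundary, $S$ has the sign of $\psi'(c)-\psi'(c_*)$, and $g$ is monotone and Lipschitz. Hence the boundary part of the bracket is at least
\[
-C\int_{\pl\Omega}|b_\chi-\varphi_\theta||S|\dd S\ge-C\norm{\nabla\chi-F_\theta}_{H^1}\norm S_{H^1}.
\]
Young's inequality completes the proof.
\end{proof}

We now choose the data for Theorems \ref{Th:Main}(ii) and \ref{Th:Open}. Since rank-one matrices span $\R^{d\times d}$, there are $F_*$, $c_*>0$ and unit vectors $a_1,n_0$ with $\pl_F\calM(F_*,c_*)(a_1\otimes n_0)\ne0$. Let $a_2\perp a_1$ be a unit vector, and set
\[
F_\theta:=F_*+r(a_1\cos\theta+a_2\sin\theta)\otimes n_0,\qquad\text{respectively}\qquad F_\pm:=F_*\pm r\,a_1\otimes n_0 .
\]
Lemma \ref{Lem:Phi} applies for small $r$. The map $\theta\mapsto F_\theta^\top F_\theta$ is injective, because a rotation that fixes a hyperplane is the identity. It is an immersion, because $\operatorname{sym}(a\otimes n_0)\ne0$ for $a\ne0$.

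Let $\Omega$ have a flat boundary portion $\Gamma_D\subset n_0^\perp$, and let $\chi_D:=F_*x$. Then $\chi_\theta\in\calY$. Let $W_0(F)$ be smooth and frame-indifferent, with the growth required in \ref{A2}, and such that
\[
W_0=0\ \text{ on }\mathcal K:=\textstyle\bigcup_\theta\SO(d)F_\theta,\qquad W_0\ge C^{-1}\dist^2(\cdot,\mathcal K).
\]
For instance, near $\mathcal K$ one can take the squared distance of $F^\top F$ from $\{F_\theta^\top F_\theta\}$. We put $W:=W_0-c_*b$. Then
\begin{equation}\label{E0}
\calE(t,\chi,c)=E_0(\chi)+\ip{\rho,b_\chi}-\ip{\ell(t),\chi},\qquad E_0(\chi):=\int_\Omega W_0(\nabla\chi)+\scrH(\rmD^2\chi)\dd x\ge0 .
\end{equation}

\begin{Lemma}\label{Lem:Stab}
There are $\delta_0,C>0$ such that the following holds. If $\chi\in\calY$ satisfies \eqref{Mech} and $E_0(\chi)\le\delta_0$, then there is $\theta\in\Theta$ with
\[
\norm{\nabla\chi-F_\theta}_{H^1}\le C\big(\norm\rho_2+\norm{\ell(t)}_X\big).
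\]
If $\Theta=\mathbb S^1$ and $\ell=0$, then also $|\ip{w_\theta,\rho}|\le C\norm\rho_2^2$.
\end{Lemma}

\begin{proof}
\textit{Step 1. Rigidity.} Let $\bar F$ be the mean of $\nabla\chi$ over $\Gamma_D$. It agrees with $F_*$ on $n_0^\perp$. Poincar\'e's inequality and \ref{A1} give
\[
\norm{\nabla\chi-\bar F}_{H^1}^2+\norm{\nabla\chi-\bar F}_\infty^p\le CE_0(\chi),\qquad\text{hence}\qquad\dist^2(\bar F,\mathcal K)\le CE_0(\chi).
\]
Let $QF_\theta$ be a point of $\mathcal K$ nearest to $\bar F$. The rotation $Q$ moves unit vectors in the hyperplane $F_*n_0^\perp$ by at most $C\dist(\bar F,\mathcal K)$. Therefore $|Q-I|\le C\dist(\bar F,\mathcal K)$. So $u:=\chi-\chi_\theta$ satisfies $\norm u_{H^2}^2\le CE_0(\chi)$, and $\norm{\nabla u}_\infty$ is small if $\delta_0$ is small.

\textit{Step 2. The equation.} Since $W_0$ and $\pl_FW_0$ vanish at $F_\theta$, we have
\[
\pl_FW_0(F_\theta+A):A=2W_0(F_\theta+A)+O(|A|^3).
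\]
By convexity, $\pl_G\scrH(G)\,\vdots\,G\ge\scrH(G)$. Testing \eqref{Mech} with $u$ therefore gives
\[
C^{-1}\norm u_{H^2}^2\le E_0(\chi)\le C\norm{\nabla u}_\infty\norm{\nabla u}_2^2+C\big(\norm\rho_2+\norm{\ell(t)}_X\big)\norm u_{H^1}.
\]
For small $\delta_0$ this proves the first claim.

\textit{Step 3. The torque.} Let $F_\theta':=\pl_\theta F_\theta$. The affine map $F_\theta'x$ vanishes on $\Gamma_D$. Using it in \eqref{Mech}, we find
\[
\int_\Omega\big(\pl_FW_0(\nabla\chi)+\rho\,\pl_Fb(x,\nabla\chi)\big):F_\theta'\dd x=0 .
\]
Differentiating the identities $\pl_FW_0(F_\theta)=0$ and $b(x,F_\theta)=\varphi_\theta(x)$ in $\theta$ gives
\[
\pl^2_{FF}W_0(F_\theta)F_\theta'=0,\qquad\pl_Fb(x,F_\theta):F_\theta'=\pl_\theta\varphi_\theta=w_\theta .
\]
A Taylor expansion at $F_\theta$ now yields
\begin{equation}\label{Torque}
|\ip{w_\theta,\rho}|\le C\big(\norm{\nabla u}_2^2+\norm\rho_2\norm{\nabla u}_2\big).
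\end{equation}
Together with Step 2, this proves the second claim.
\end{proof}

\subsection{Proofs of the non-existence theorems}

\begin{proof}[Proof of Thm.~\ref{Th:Main}(ii)]
We take $\Theta=\mathbb S^1$, $\ell=0$ and $c_0=c_*$, and we let $\chi_0$ be any of the maps $\chi_\theta$. By \eqref{E0} this is a global minimizer, with energy zero.

Suppose that $(\chi,c)$ is a weak solution. As $t\to0$ we have $\rho(t)\to0$ in $H^1(\Omega)^*$, while $b_{\chi(t)}$ is bounded in $H^1(\Omega)$. By \eqref{Init} and \eqref{E0}, there is $t_0>0$ with $E_0(\chi(t))\le\delta_0$ for a.e.\ $t<t_0$. At each such time we use the angle $\theta$ from Lemma \ref{Lem:Stab} in Lemma \ref{Lem:Lyap}, and obtain
\[
\frac{\rm d}{{\rm d}t}\int_\Omega G(c)\dd x\le C\norm\rho_2^2\le8C\int_\Omega G(c)\dd x .
\]
By Gronwall's lemma, $c=c_*$ on $[0,t_0]$. Lemma \ref{Lem:Stab} then shows that $\chi(t)=\chi_{\theta(t)}$ for a.e.\ $t<t_0$. Now \eqref{Diff} and \eqref{Key} give $0=\dot c(t)=w_{\theta(t)}$. This contradicts Lemma \ref{Lem:Phi}(i).
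\end{proof}

\begin{proof}[Proof of Thm.~\ref{Th:NH}]
\textit{Step 1. The minimizers.} We use a planar version of Rivlin's cube \cite{Riv}. Write $Fz=F^+z+F^-\bar z$ in complex notation. Then $\det F=|F^+|^2-|F^-|^2$ and $\frac12|F|^2+\det F=2|F^+|^2$. The work of the traction is $\sigma\int_\Omega\tr\nabla\chi\dd x$. Up to a constant, $\frac12|F|^2+h(\det F)-\sigma\tr F$ equals
\[
W_0(F):=2|F^+-\sigma/2|^2+\big(h(\det F)-\det F\big)-\big(h(J_*)-J_*\big)\ge0 .
\]
For $\sigma:=2\sqrt{J_*+r^2}$, this function vanishes exactly at the matrices
\[
F_\theta=\frac\sigma2I+r\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\]
The matrices $F_\theta^\top F_\theta$ form an embedded circle. Lemma \ref{Lem:Phi}(i) applies to \eqref{Darcy} with $F_*=\sqrt{J_*}\,I$ and $c_*=1$. We fix $r$ and construct $b$ and $\mu_\ext$ as above, with $\eps:=\norm b_{C^2}$ small. Then $\frac12|F|^2+(c-1)b$ is convex in $F$ for $|c-1|\le1$, so $\Phi$ is polyconvex there. The constants below do not depend on $\eps$, $\delta$ or $\theta$.

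\textit{Step 2. The linearized operator.} The Hessian $\mathbb C_\theta:=\pl^2_{FF}W_0(F_\theta)$ is nonnegative. Its kernel is spanned by $F_\theta'$, which is a multiple of a reflection. Choose an orthogonal matrix $O$ for which $OF_\theta'$ is skew. Then $\mathbb C_\theta A:A\ge C^{-1}|\operatorname{sym}(OA)|^2$. Korn's inequality, applied to $Ov$, shows that $\int\mathbb C_\theta\nabla v:\nabla v$ is coercive on
\[
V_\theta:=\Big\{v\in H^1(\Omega;\R^2)\ \Big|\ \int_\Omega v\dd x=0,\ \int_\Omega\nabla v:F_\theta'\dd x=0\Big\}.
\]
For a matrix field $P$ let $\mathcal TP:=\nabla v$, where $v\in V_\theta$ solves $\int(\mathbb C_\theta\nabla v-P):\nabla\tilde v=0$ for all $\tilde v\in V_\theta$. This identity holds for all $\tilde v\in H^1$ after subtracting a constant multiple of $F_\theta'$ from $P$. By the $H^2$-regularity of coercive Neumann problems on smooth domains, $\mathcal T$ is bounded both on $L^2$ and on $H^1$.

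\textit{Step 3. The nonlinear equation.} Suppose that a solution with \eqref{Close} exists, and fix a time with $\rho\in H^1$. Choose $\theta$ to minimize $\norm{\nabla\chi-F_\theta}_2$. After a translation, $u:=\chi-\chi_\theta$ lies in $V_\theta$, and $\norm{\nabla u}_\infty\le3\delta$. Let $\hat A$ denote the projection of a matrix $A$ onto the ball of radius $3\delta$. Equation \eqref{Mech} implies $\nabla u=\mathcal TP(\nabla u)$, where
\[
P(A):=\mathbb C_\theta\hat A-\pl_FW_0(F_\theta+\hat A)-\rho\,\pl_Fb(x,F_\theta+\hat A).
\]
Since $|\rho|\le\delta$, we have
\[
\norm{P(A)-P(A')}_2\le C\delta\norm{A-A'}_2,\qquad \norm{P(A)}_{H^j}\le C\delta\norm A_{H^j}+C\eps\norm\rho_{H^j}\quad(j=0,1).
\]
For small $\delta$, the map $\mathcal TP$ is thus a contraction on $L^2$, and its iterates starting from $0$ stay bounded in $H^1$. They converge to $\nabla u$, and we obtain
\[
\norm{\nabla u}_2\le C\eps\norm\rho_2,\qquad\norm{\nabla u}_{H^1}\le C\eps\norm\rho_{H^1}.
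\]

\textit{Step 4. Conclusion.} The derivation of \eqref{Torque} applies without change and gives $|\ip{w_\theta,\rho}|\le C\norm\rho_2^2$. For $\delta\le\frac12$ we have $S(c)=\rho$. In Lemma \ref{Lem:Lyap}, the term $C\eps^2\norm{\nabla\rho}_2^2$ can be absorbed if $\eps$ is small. Hence $\frac{\rm d}{{\rm d}t}\norm\rho_2^2\le C\norm\rho_2^2$. It follows that $\rho=0$ and $\nabla u=0$, and \eqref{Key} gives the same contradiction as before.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Th:Open}]
We take $\Theta=\{+,-\}$ and the energy \eqref{E0}, and fix $T$. Suppose that there are stable solutions for a sequence of data with $\delta\to0$. They satisfy the bounds of Lemma \ref{Lem:Apriori} uniformly.

\textit{Step 1. The solutions stay close to $c_*$.} Comparison with $\chi_+$ gives $E_0(\chi)\le C(\norm\rho_2+\delta)$. So Lemma \ref{Lem:Stab} applies as long as $\norm\rho_2$ is small, and it provides a sign $\theta$. Comparison with $\chi_{-\theta}$ gives $\ip{\rho,b_\chi-\varphi_{-\theta}}\le C\delta$. Since $w_\theta=\varphi_\theta-\varphi_{-\theta}$, it follows that
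\[
\ip{w_\theta,\rho}\le C\delta+\norm\rho_2\norm{b_\chi-\varphi_\theta}_2\le C(\delta+\norm\rho_2^2).
\]
By Lemma \ref{Lem:Lyap} and Gronwall's lemma, $\norm\rho_2$ remains small on all of $[0,T]$, and
\begin{equation}\label{Small}
\sup_{t}\norm\rho_2^2+\operatorname*{ess\,sup}_t\norm{\nabla\chi-F_{\theta(t)}}_{H^1}^2+\int_0^T\norm{S(c)}_{H^1}^2\dd t\le C_T\delta .
\end{equation}

\textit{Step 2. The minimal energy must grow.} We estimate the flux separately on $\{c>c_*/2\}$ and on its complement, whose measure is at most $C_T\delta$. For $\zeta\in W^{1,p}(\Omega)$, \eqref{Key} and H\"older's inequality give
\[
|\calF(\chi,c;\zeta)+\ip{w_\theta,\zeta}|\le C_T\Big(\norm{S(c)}_{H^1}+\delta^{\frac12-\frac1p}\big(1+\norm{\nabla c^{m/2}}_2\big)\Big)\norm\zeta_{W^{1,p}} .
\]
The factor in front of $\norm\zeta_{W^{1,p}}$ tends to zero in $L^1(0,T)$. Let $\bar\varphi:=\frac12(\varphi_++\varphi_-)$ and
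\[
Y(t):=\calI(t,c(t))-\ip{\rho(t),\bar\varphi}.
\]
By Lemma \ref{Lem:Curve}(i) and \eqref{Diff}, we have $\dot Y=-\calF(\chi,c;b_\chi-\bar\varphi)-\ip{\dot\ell,\chi}$. For both signs, $\ip{w_\theta,\varphi_\theta-\bar\varphi}=\frac12\norm{\varphi_+-\varphi_-}_2^2$. Using \eqref{Small} once more, we conclude that
\[
Y(T)-Y(0)\to\tfrac T2\norm{\varphi_+-\varphi_-}_2^2>0\qquad\text{as }\delta\to0 .
\]
On the other hand, \eqref{E0} and \eqref{Small} give $|Y|\le C(\norm\rho_2+\delta)\to0$ uniformly on $[0,T]$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bau} A.~Baumann, A.~S\'anchez-Ferrer, L.~Jacomine, P.~Martinoty, V.~Le Houerou, F.~Ziebert, I.~M.~Kuli\'c. Motorizing fibres with geometric zero-energy modes. \emph{Nature Materials} 17 (2018).
\bibitem{Biot} M.~A.~Biot. Theory of finite deformations of porous solids. \emph{Indiana Univ. Math. J.} 21 (1972).
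\bibitem{BGSW} L.~Bociu, G.~Guidoboni, R.~Sacco, J.~T.~Webster. Analysis of nonlinear poro-elastic and poro-visco-elastic models. \emph{Arch. Ration. Mech. Anal.} 222 (2016).
\bibitem{BCC} A.~Bressan, A.~Cellina, G.~Colombo. Upper semicontinuous differential inclusions without convexity. \emph{Proc. Amer. Math. Soc.} 106 (1989).
\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CV} C.~Castaing, M.~Valadier. \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Math. 580, Springer, 1977.
\bibitem{CG} R.~Catellier, M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{CA} S.~A.~Chester, L.~Anand. A coupled theory of fluid permeation and large deformations for elastomeric materials. \emph{J. Mech. Phys. Solids} 58 (2010).
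\bibitem{ES} T.~Eiter, L.~Schmeller. Weak solutions to a model for phase separation coupled with finite-strain viscoelasticity subject to external distortion. arXiv:2409.07066.
\bibitem{Fil} A.~F.~Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.
\bibitem{GG} L.~Galeati, M.~Gubinelli. Noiseless regularisation by noise. \emph{Rev. Mat. Iberoam.} 38 (2022).
\bibitem{HK} T.~J.~Healey, S.~Kr\"omer. Injective weak solutions in second-gradient nonlinear elasticity. \emph{ESAIM Control Optim. Calc. Var.} 15 (2009).
\bibitem{HZZS} W.~Hong, X.~Zhao, J.~Zhou, Z.~Suo. A theory of coupled diffusion and large deformation in polymeric gels. \emph{J. Mech. Phys. Solids} 56 (2008).
\bibitem{KS} D.~Kinderlehrer, G.~Stampacchia. \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.
\bibitem{Luc} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.} 1 (1990).
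\bibitem{MRS} A.~Mielke, R.~Rossi, G.~Savar\'e. Nonsmooth analysis of doubly nonlinear evolution equations. \emph{Calc. Var. Partial Differential Equations} 46 (2013).
\bibitem{MR} A.~Mielke, T.~Roub\'i\v cek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238 (2020).
\bibitem{vO} W.~J.~M.~van Oosterhout. Linearization of finite-strain poro-visco-elasticity with degenerate mobility. arXiv preprint, August 2024.
\bibitem{vOL} W.~J.~M.~van Oosterhout, M.~Liero. Finite-strain poro-visco-elasticity with degenerate mobility. \emph{Z. Angew. Math. Mech.} 104 (2024).
\bibitem{Riv} R.~S.~Rivlin. Stability of pure homogeneous deformations of an elastic cube under dead loading. \emph{Quart. Appl. Math.} 32 (1974).
\bibitem{RS} R.~Rossi, G.~Savar\'e. Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.} 12 (2006).
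\bibitem{Rou} T.~Roub\'i\v cek. Cahn--Hilliard equation with capillarity in actual deforming configurations. \emph{Discrete Contin. Dyn. Syst. Ser. S} 14 (2021).
\bibitem{Val} M.~Valadier. Young measures. In \emph{Methods of Nonconvex Analysis}, Lecture Notes in Math. 1446, Springer, 1990.
\bibitem{ZS} G.~Zames, N.~A.~Shneydor. Dither in nonlinear systems. \emph{IEEE Trans. Automat. Control} 21 (1976).
\end{thebibliography}

\end{document}
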